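\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{%
  {\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}%
   \selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\newcommand{\YY}{\mathcal Y}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ra}{\rightarrow}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cores}{\operatorname{cor}}

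\title[Locally soluble genus one curves of every index]{There are locally soluble genus one curves of every index over every $p$-adic function field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that over the function field of any curve over a complete discretely valued field of
characteristic zero there are genus one curves of every index having points in every completion.
More precisely, every nonzero abelian variety over such a field has quadratic twists whose
Shafarevich-Tate groups contain any prescribed finite abelian group. Over $p$-adic function
fields one Jacobian suffices: for every $r$ we construct an elliptic curve over $\Q_p(t)$ whose
Shafarevich-Tate group contains $(\Q/\Z)^r$ over every finite extension. The corresponding
question over $\Q$ remains open.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
A genus one curve $C$ over a field $F$ determines a class in $H^1(F,\Jac(C))$. The order of this
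class is the \emph{period} of $C$, and the greatest common divisor of the degrees of the closed
points of $C$ is its \emph{index}. Lang and Tate \cite{LT} asked whether all positive integers
occur as indices when $F=\Q$. Clark \cite{Clark} proved that they do, over any number field.
Sharif \cite{Sharif} showed that the Jacobian can be prescribed, and Clark and Lacy \cite{CL}
extended Clark's theorem to all infinite, finitely generated fields.
\\ \\
None of these results guarantees that the curves have points everywhere locally. If we insist on
this, we are asking for elements of every order in Shafarevich-Tate groups of elliptic curves over
a fixed field, and much less is known. Over number fields, elements of arbitrary prime order have
been found by letting the field grow with the prime \cite{Kl}, \cite{CS}, or by passing to abelian
varieties of large dimension \cite{FS}. For elliptic curves over $\Q$ it is not known that
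infinitely many primes occur. Over a global function field of odd characteristic $p$, Biswas and
Creutz \cite{BC} have recently embedded every finite abelian group of order \emph{prime to $p$} in
the Shafarevich-Tate group of an elliptic curve.
\\ \indent
The case $F=\Q$ is the one we would most like to settle, and we have not settled it. What we give
is a complete answer, with no restriction on the index, for another standard class of fields.
\\ \\
By a \emph{semi-global field} we mean a function field in one variable over a complete discretely
valued field $K$ of characteristic zero. The residue field of $K$ is arbitrary. When $K$ is a
finite extension of $\Q_p$ we speak of a \emph{$p$-adic function field}. Local-global principles
over these fields have been studied extensively for linear algebraic groups \cite{CTPS},
\cite{HHK}, and also for the Galois cohomology of curves \cite{HKP}. For an abelian variety $A$
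over a semi-global field $F$ we put
\[ \Sha(F,A)=\ker\Big(H^1(F,A)\ra\prod_v H^1(F_v,A)\Big), \]
where $v$ runs through \emph{all} discrete valuations of $F$, whether or not they are trivial on
$K$. A curve is \emph{locally soluble} if it has a point over every such $F_v$. We write $A^f$ for
the quadratic twist of $A$ by $f\in F^{\times}$.

\begin{thm}\label{T1}
Let $A$ be a nonzero abelian variety over a semi-global field $F$, and let $G$ be a finite abelian
group. Then $G$ embeds in $\Sha(F,A^f)$ for infinitely many pairwise nonisomorphic quadratic
twists $A^f$.
\end{thm}

\noindent
Period and index agree for locally soluble genus one curves (Proposition \ref{PI}). Hence:

\begin{cor}\label{C2}
Let $F$ be a semi-global field, $j\in F$ and $n\geq 1$. There are infinitely many locally soluble
genus one curves over $F$ of index $n$ and $j$-invariant $j$.
\end{cor}

\noindent
In Corollary \ref{C2} the Jacobian depends on $n$, as it would have to over a global field if
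Shafarevich-Tate groups are finite. Over $p$-adic function fields the dependence can be removed.

\begin{thm}\label{T3}
For every prime $p$ and every $r\geq 1$ there is an elliptic curve $E/\Q_p(t)$ such that
$(\Q/\Z)^r$ embeds in $\Sha(F,E)$ for every finite extension $F/\Q_p(t)$.
\end{thm}

\noindent
Every $p$-adic function field is a finite extension of $\Q_p(t)$, so we obtain:

\begin{cor}\label{C4}
Over every $p$-adic function field there is a single elliptic curve which has locally soluble
torsors of every index.
\end{cor}

\noindent
Section 2 describes two sources of locally trivial cohomology classes. In Section 3 we prove a
lemma which keeps these classes from coming from rational points, and then the two theorems.
Section 4 gives an explicit example and compares the constructions with earlier ones.

\section{Locally trivial classes}
\noindent
Let $Z$ be a smooth, projective, connected curve over $K$, not necessarily geometrically connected,
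and let $L=K(Z)$. We write $Z^{\an}$ for its Berkovich space and $\mathcal H(z)$ for the completed
residue field at $z\in Z^{\an}$. We use the following standard facts \cite[Ch.~3, 4]{Be}. The
space $Z^{\an}$ is compact, connected and locally contractible. Connected analytic spaces are
path-connected. Finite \'etale covers of $Z^{\an}$ are the same thing as finite \'etale covers of
$Z$.
\\ \indent
Every discrete valuation $w$ of $L$ has an associated point of $Z^{\an}$. Indeed, let $\pi$ be a
uniformizer of $K$. The group $1+\pi\mathcal O_K$ is $\ell$-divisible for a prime $\ell$ different
from the residue characteristic, so $w$ vanishes on it. Hence $w\geq 0$ on $\pi\mathcal O_K$.
Applying this to $u^k\pi$ for all $k\in\Z$, we get $w(u)=0$ for every $u\in\mathcal O_K^{\times}$.
So there are two possibilities. If $w(\pi)>0$, then $w$ extends the valuation of $K$ up to scaling,
and defines a point $z$ with $\mathcal H(z)=L_w$. If $w(\pi)=0$, then $w$ comes from a closed point
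$z$ of $Z$, and $\mathcal H(z)$ is the residue field of $L_w$.
\\ \indent
In both cases $\mathcal H(z)$ is a complete discretely valued extension of $K$. Moreover, a smooth
$Z$-scheme whose fibre at $z$ has an $\mathcal H(z)$-point has an $L_w$-point. (In the second case
this is Hensel's lemma.)

\begin{prop}\label{PI}
A locally soluble genus one curve $C$ over a semi-global field $F$ has index equal to its period.
\end{prop}

\begin{proof}
We follow the familiar argument for number fields, as in \cite[Prop.~6]{Clark}. The period is the
least positive degree of a Galois-invariant divisor class. The obstruction to representing such a
class by a divisor over $F$ lies in $\Br(F)$, and it vanishes over any field over which $C$ has a
point. By \cite[Thm.~4.3(ii)]{CTPS} the map $\Br(F)\ra\prod_v\Br(F_v)$, the product being over all
discrete valuations, is injective. So the obstruction is zero.
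\end{proof}

\noindent
The first source of classes is the topology of $Z^{\an}$. The covers it produces are the completely
split covers studied by Saito \cite{Sa}.

\begin{prop}\label{top}
Let $M$ be a finite abelian group. There is an injective homomorphism
\[ \operatorname{Hom}(H_1(Z^{\an},\Z),M)\ra H^1(L,M), \]
compatible with automorphisms of $Z/K$ and of $M$, whose image consists of classes which are
trivial at every discrete valuation of $L$.
\end{prop}

\begin{proof}
An element of the left side defines a topological $M$-torsor over $Z^{\an}$. This inherits an
analytic structure for which the projection is a local isomorphism. It is therefore a finite
\'etale $M$-torsor, and comes from one over $Z$. If the latter has a section over $L$, then it has
a section over $Z$, and the topological torsor is trivial. Finally, the fibre at any
$z\in Z^{\an}$ consists of $\mathcal H(z)$-rational points.
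\end{proof}

\noindent
The second source is special to $K=\Q_p$. Fix an ordinary elliptic curve $\overline E/\F_p$, let
$\EE/\Z_p$ be its canonical lift, and let $E_0$ be the generic fibre of $\EE$. Recall
\cite[Ch.~V and Appendix]{Me} that $\End(\EE)=\End(\overline E)$, and that
$\End(\EE)\otimes\Z_p\cong\Z_p\times\Z_p$ contains an idempotent $e$ which splits $\EE[p^{\infty}]$
into an \'etale part $e\EE[p^\infty]$ and a connected part. For $n\geq 1$ let $\Delta_n\subset\EE[n]$
be the product of the prime-to-$p$ part and the \'etale part of the $p$-primary part. Thus
$\Delta_n$ is a finite \'etale group scheme of exponent $n$, and it maps isomorphically onto the
maximal \'etale quotient of $\EE[n]$.
\\ \indent
Now let $\EE'/\Z_p$ be \emph{any} elliptic curve with special fibre $\overline E$. A finite \'etale
group scheme over $\Z_p$ is determined by its special fibre, so the maximal \'etale quotient of
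$\EE'[n]$ is also $\Delta_n$. Pushing out the torsor $[n]:\EE'\ra\EE'$ along $\EE'[n]\ra\Delta_n$
gives a finite \'etale $\Delta_n$-torsor
\[ T_n\ra\EE', \]
whose total space is an elliptic curve over $\Z_p$.

\begin{prop}\label{lift}
a) The pushout of $T_{mn}$ along $[m]:\Delta_{mn}\ra\Delta_n$ is $T_n$, and $[-1]^*T_n$ is the
inverse torsor of $T_n$. \\
b) Over the residue disc of the origin, $T_n$ has a section compatible with the identifications in
part a). \\
c) Let $R$ be a complete discrete valuation ring over $\Z_p$ of residue characteristic $p$, and let
$y\in\EE'(R)$. Then the pushout of $y^*T_n$ along $\Delta_n\subset\EE$ is a trivial $\EE$-torsor.
\end{prop}

\begin{proof}
Part a) follows from the same statements for the torsors $[n]$. For b), the origin of $T_n$ lies
above the origin of $\EE'$. Since $T_n$ is \'etale, this section extends uniquely to the formal
completion of $\EE'$ along the origin, and uniqueness gives the compatibilities.
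\\ \indent
For c), the pushout is smooth over $R$, so it suffices to trivialize it over the residue field
$\kappa$. On the special fibre, the composite $\EE'[n]\ra\Delta_n\subset\EE[n]$ is the restriction
to $\overline E[n]$ of an endomorphism $\varepsilon\in\End(\overline E)$. Namely, take
$\varepsilon$ congruent to $e$ modulo the $p$-part of $n$ and to $1$ modulo the prime-to-$p$ part.
So in the flat cohomology group $H^1(\kappa,\overline E[n])$ our class is the Kummer class of the
point $\varepsilon(\overline y)\in\overline E(\kappa)$. It therefore dies in
$H^1(\kappa,\overline E)$.
\end{proof}

\section{Proofs of Theorems \ref{T1} and \ref{T3}}
\noindent
Section 2 supplies classes with coefficients in torsion points. To know that they survive in the
Weil-Ch\^atelet group we need to control Mordell-Weil groups, and here we exploit the fact that $K$
is uncountable. We write $F\overline K$ for a compositum of $F$ with an algebraic closure of $K$.

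\begin{lemma}\label{rank}
Let $A$ be an abelian variety over a semi-global field $F$, and let $t\in F$ be transcendental over
$K$. There is a countable subfield $k_0\subset\overline K$ with the following property. If
$f\in K[t]$ has degree $d\geq 3$ and its $d$ roots are algebraically independent over $k_0$, then
$A^f(F\overline K)$ is killed by $2$.
\end{lemma}

\begin{proof}
We use the theory of the trace and the Lang-N\'eron theorem \cite{Co} in the following form.
Suppose that an abelian variety over the function field of a curve over an algebraically closed
field has trivial trace. Then its group of rational points does not change when the constant field
is extended, and a point whose multiples have bounded height is torsion. The trace is trivial as
soon as some element of some inertia group acts as $-1$ on all torsion points.
\\ \indent
Choose a countable algebraically closed $k_0\subset\overline K$ and a smooth projective curve
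$X/k_0$ such that $F\overline K=\overline K(X)$, and such that $A$ and $t$ are defined over
$k_0(X)$. We may assume that $f$ is monic. Let $a,b,c$ be three of its roots, and let $k$ be the
algebraic closure of the field generated over $k_0$ by all the roots other than $a$ and $b$. Let
$B/k(X)$ be the twist of $A$ by $f/((t-a)(t-b))$.
\\ \indent
Since $c\notin k_0$, the zeros of $t-c$ are simple and $A$ has good reduction there. At such a zero
an element of inertia acts as $-1$ on the torsion of $B$ and of $A^f$. This remains true after
adjoining $\sqrt{(t-a)(t-b)}$. So all the traces in question are trivial, and every torsion point
of $A^f(\overline K(X))$ is killed by $2$. It remains to show that any $P\in A^f(\overline K(X))$
is torsion. We do so by letting $b$ tend to $a$.
\\ \indent
The point $P$ is defined after a finite extension of the constant field $k(a,b)$. Let $k'$ be the
algebraic closure of $k(a)$. We can then find a smooth connected curve $V/k'$ on which $b$ is a
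nonconstant regular function, and a point $o\in V(k')$ with $b(o)=a$, such that $P$ is defined over
the function field of $X\times V$. Let $S\subset X(k)$ be a finite set containing the places of bad
reduction of $B$, the poles of $t$ and the ramification points of $t$. Since $a\notin k$, we have
$a\notin t(S)$. After shrinking $V$ we may assume that $b$ takes no value in $t(S)$, and takes the
value $a$ only at $o$.
\\ \indent
Let $\YY$ be the normalization of $X\times V$ in the extension generated by $\sqrt{(t-a)(t-b)}$. It
is projective and flat over $V$, and it is \'etale over $X\times V$ away from the curves $t=a$ and
$t=b$. In particular it is \'etale above $S\times V$. Its only singularities lie above the points
where $t=a=b$. They have the form $y^2=z(z-s^m)$, so they are resolved by chains of rational curves.
The fibre $\YY_o$ consists of two copies of $X$, glued along $t^{-1}(a)$.
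\\ \indent
Let $\NN\ra X$ be the N\'eron model of $B$ over $k'$. We view $P$ as a rational $X$-map
$\YY\dashrightarrow\NN$ which is anti-invariant under the covering involution, and we claim that it
is a morphism. The \'etale locus of $\YY\ra X\times V$ is smooth over $X$, so there the claim is
the N\'eron mapping property \cite[\S 1.2]{BLR}. Above $X\setminus S$ the scheme $\NN$ is an abelian
scheme, whose fibres contain no rational curves. Resolve the singularities of this part of $\YY$,
and then the indeterminacy of $P$. All exceptional curves are rational, so $P$ contracts them, and
$P$ descends to the normal surface $\YY$. This proves the claim.
\\ \indent
On the two components of $\YY_o$, the morphism $P$ restricts to $Q$ and $-Q$, for some
$Q\in B(k'(X))=B(k(X))$. These two sections agree at any point $x\in t^{-1}(a)$. As
$a\notin k$, the point $x$ lies above the generic point of $X/k$. Hence $2Q=0$, and $2jP$ restricts
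to the zero section on $\YY_o$ for every integer $j$.
\\ \indent
Embed $\NN$ in $\PP^m\times X$ for some $m$ \cite[\S 6.4]{BLR}. The degree of
$(2jP)^*\mathcal O(1)$ on the generic fibre of $\YY\ra V$ is a Weil height of $2jP$. It equals the
degree on $\YY_o$, which does not depend on $j$. Therefore $P$ is torsion.
\end{proof}

\noindent
Every nonempty open subset of $K$ is uncountable. So every nonempty open subset of $K^m$ contains a
point whose coordinates are algebraically independent over any given countable subfield of
$\overline K$.

\begin{proof}[Proof of Theorem \ref{T1}]
We may take $G=(\Z/n\Z)^r$. Put $N=4n$ and $\Gamma=\Gal(F(A[N])/F)$. Let $X_1\ra X$ be the cover of
smooth projective $K$-curves corresponding to $F(A[N])/F$, and fix $t\in F$ transcendental over
$K$. The plan is to choose $f$ so that the double cover defined by $\sqrt f$ has loops above small
discs on which $A[N]$ is constant.
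\\ \\
Step 1: The discs. Choose a finite extension $K'/K$ and a point of $X_1(K')$ at which $t$ is
regular and \'etale. Near this point $t:X_1(K')\ra K'$ is a local homeomorphism, and the generators
of $K'/K$ are dense in $K'$. So there are points $x_1,\dots,x_r\in X_1(K')$ at which $t$ is
\'etale, such that the values $a_i=t(x_i)$ generate $K'$ and are pairwise nonconjugate over $K$.
Let $P_i\in K[t]$ be the minimal polynomial of $a_i$.
\\ \indent
The maps $X_1\ra X\ra\PP^1_K$ are \'etale at $x_i$ and its image, with trivial residue extensions.
They are therefore local isomorphisms of analytic spaces there. For small $\rho$, we get a
neighbourhood $D_i\subset X_1^{\an}$ of $x_i$ which is the open $K'$-disc $|t-a_i|<\rho$, and which
maps isomorphically onto an open subset of $X^{\an}$. The Galois cover $X_1\ra X$ is split over
this open subset. Taking $\rho$ small enough, we may assume that the discs $\sigma D_i$, for
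$\sigma\in\Gamma$ and $1\leq i\leq r$, are pairwise disjoint. We may also assume that
\[ u_i=P_1\cdots P_r/(t-a_i) \]
has no zero on $D_i$. Then $|u_i|$ is constant on $D_i$.
\\ \\
Step 2: The twist. For $1\leq j\leq 4$ choose $b_{ij}\in K'$ close to $a_i$, in such a way that
\begin{equation}\label{pairs}
\max\big(|b_{i1}-b_{i2}|,\ |b_{i3}-b_{i4}|\big)<|4|\cdot|b_{i1}-b_{i3}|.
\end{equation}
Let $f\in K[t]$ be the product of the minimal polynomials of all the $b_{ij}$. If the $b_{ij}$ are
close enough to the $a_i$, then they lie in $D_i$, and on $D_i$ we have
\[ f=u_i^4\,(1+h_i)\prod_{j=1}^4(t-b_{ij}),\qquad |h_i|<|4|. \]
The binomial series shows that $1+h$ is the square of an analytic function whenever $|h|<|4|$. So
on $D_i$ the function $f$ is a square times $\prod_j(t-b_{ij})$.
\\ \indent
These are nonempty open conditions on the $b_{ij}$. We choose the $b_{ij}$ so that their
coordinates in a $K$-basis of $K'$ are algebraically independent over the countable field generated
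by $k_0$ and the conjugates of that basis. The roots of $f$ are then algebraically independent over
$k_0$, and Lemma \ref{rank} shows that $A^f(F)$ is killed by $2$.
\\ \indent
Let $Z$ be the curve with function field $L=F(A[N],\sqrt f)$. The extension $L/F(A[N])$ is ramified
at the $b_{ij}$, so $\Gal(L/F)=\Gamma\times\langle\iota\rangle$ with $\iota$ of order $2$. The
module $M=A^f[N]$ is constant over $L$, and $\iota$ acts on it by $-1$. Let $W_i\subset Z^{\an}$ be
the preimage of $D_i$.
\\ \\
Step 3: The loops. Fix $i$, and write $b_j$ for $b_{ij}$. By (\ref{pairs}) there are real numbers
with
\[ |b_1-b_2|/|4|<\rho_1<\rho_2<|b_1-b_3|. \]
Cut $D_i$ into the inner disc $|t-b_1|\leq\rho_1$, the annulus $R$ given by
$\rho_1\leq|t-b_1|\leq\rho_2$, and the outer region $|t-b_1|\geq\rho_2$. On a neighbourhood of $R$,
both $(t-b_2)/(t-b_1)$ and $(t-b_4)/(t-b_3)$ have the form $1+h$ with $|h|<|4|$. So $f$ is a square
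there, and the preimage of $R$ in $W_i$ consists of two copies $R^+$ and $R^-$, which $\iota$
exchanges.
\\ \indent
The inner disc and the outer region are connected, and each contains a branch point. So their
preimages are connected, hence path-connected. It follows that $W_i$ contains a loop $\gamma_i$
which passes outward through $R^+$ once, returns inward through $R^-$ once, and otherwise stays
above the inner disc and the outer region.
\\ \indent
Define a continuous map $Z^{\an}\ra\R/\Z$ by $\log(|t-b_1|/\rho_1)/\log(\rho_2/\rho_1)$ on $R^+$,
and by $0$ elsewhere. It induces a homomorphism $c_i:H_1(Z^{\an},\Z)\ra\Z$. By construction
\[ c_i(\gamma_i)=1,\qquad (\iota c_i)(\gamma_i)=-1. \]
Moreover $(\sigma c_i)(\gamma_{i'})=0$ for $\sigma\in\Gal(L/F)$, unless $i'=i$ and
$\sigma\in\{1,\iota\}$. Indeed, in all other cases $\sigma W_i$ and $W_{i'}$ are disjoint.
\\ \\
Step 4: The classes. Choose $m\in M$ of order $N$. By Proposition \ref{top}, $c_i\otimes m$ is a
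class in $H^1(L,M)$ which is trivial at every discrete valuation. So
\[ \xi_i=\cores_{L/F}(c_i\otimes m)\in H^1(F,M) \]
is trivial at every discrete valuation of $F$, and its image $\eta_i\in H^1(F,A^f)$ lies in
$\Sha(F,A^f)$. We have
\[ \res_{L/F}\xi_i=\sum_{\sigma\in\Gal(L/F)}\sigma c_i\otimes\sigma m. \]
By Step 3 this takes the value $2m$ on $\gamma_i$, and the value $0$ on $\gamma_{i'}$ for
$i'\neq i$.
\\ \indent
Suppose that $\sum k_i\eta_i=0$. Then $\sum k_i\xi_i$ comes from $A^f(F)/NA^f(F)$, so it is killed
by $2$. Restrict to $L$ and evaluate on $\gamma_i$, which is legitimate by the injectivity in
Proposition \ref{top}. We get $4k_im=0$, that is, $n\mid k_i$. Thus the finite group generated by
the $\eta_i$ has $(\Z/n\Z)^r$ as a quotient, and hence also as a subgroup.
\\ \indent
Finally, the roots of $f$ can be chosen to avoid any given finite set, and $A^f$ has bad reduction
above each of them. So we obtain infinitely many nonisomorphic twists.
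\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We take $K=\Q_p$ and keep the notation $\overline E$, $E_0$, $\Delta_n$ of Section 2. The curve $E$
will be a quadratic twist of $E_0$ over $\Q_p(t)$. In place of loops, the double cover will contain
large pieces of $r$ elliptic curves with reduction $\overline E$. Let $k_0$ be the field which
Lemma \ref{rank} attaches to the constant curve $E_0$ over $\Q_p(t)$.
\\ \\
Step 1: The twist. Write $E_0$ as $y^2=g(x)$ with $g$ a monic cubic. If $g_i$ is a monic cubic
close enough to $g$, then $E_i: y^2=g_i(x)$ has a smooth model $\EE_i/\Z_p$ with special fibre
$\overline E$. (Apply to it the change of variables which gives a minimal equation for $E_0$.) We
make the following choices in order, for $1\leq i\leq r$.
\begin{itemize}
\item Choose such cubics $g_i$, with all $3r$ roots algebraically independent over $k_0$. Choose
$\rho$ so large that, for each $i$, the region $|x|>\rho$ of $E_i^{\an}$ lies in the residue disc
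of the origin.
\item Choose squares $d_i\in\Q_p^{\times}$ with $|4d_i|>\rho$, algebraically independent over the
field generated by $k_0$ and those roots. Put $q_i(x)=g_i(x)(1+x/d_i)$. On the disc $|x|<|4d_i|$
the function $q_i$ is $g_i$ times the square of a unit. Since $q_i$ has degree $4$ and its leading
coefficient is a square, it is itself the square of a unit wherever $|x|$ is large.
\item Choose $a_i\in\Q$ so far apart $p$-adically that the discs $D_i:|t-a_i|<|4d_i|$ are disjoint,
and $q_{i'}(t-a_{i'})$ is the square of a unit on $D_i$ for all $i'\neq i$.
\end{itemize}
Put $f=\prod_i q_i(t-a_i)$ and $E=E_0^f$. Let $Y$ be the smooth projective curve $y^2=f(t)$, with
function field $L$ and involution $\iota$. Via $x=t-a_i$, the preimage $W_i\subset Y^{\an}$ of
$D_i$ is isomorphic to the region $|x|<|4d_i|$ of $E_i^{\an}$, and $\iota$ corresponds to $[-1]$.
\\ \indent
The roots of $f$ are algebraically independent over $k_0$. Let $P\in E_0(L\overline\Q_p)$. Then
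$P-\iota P$ is torsion by Lemma \ref{rank}, and $P+\iota P$ is a map from $\PP^1$ to $E_0$. So $P$
is constant. In particular
\begin{equation}\label{div}
E_0(L\overline\Q_p)=E_0(\overline\Q_p)\ \text{ is divisible.}
\end{equation}
\\
Step 2: The classes. Restrict the torsor $T_n\ra\EE_i$ to $W_i$. By Proposition \ref{lift}b) it is
trivialized outside the compact subset $|t-a_i|\leq\rho$ of $W_i$. So we may glue it to the trivial
torsor on the complement of this subset in $Y^{\an}$. The result is a finite \'etale
$\Delta_n$-torsor over $Y^{\an}$, and hence over $Y$. Let $\xi_{i,n}\in H^1(L,\Delta_n)$ be its
class, and let $\eta_{i,n}$ be the image of $\xi_{i,n}$ in $H^1(L,E_0)$. By Proposition
\ref{lift}a) and b),
\[ \eta_{i,1}=0,\qquad m\,\eta_{i,mn}=\eta_{i,n},\qquad \iota^*\eta_{i,n}=-\eta_{i,n}. \]
We therefore have a homomorphism
\[ \Phi:(\Q/\Z)^r\ra H^1(L,E_0),\qquad (k_1/n,\dots,k_r/n)\mapsto\sum_i k_i\eta_{i,n}. \]
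\\
Step 3: The image of $\Phi$ lies in $\Sha(L,E_0)$. Let $z\in Y^{\an}$ be the point associated with
a discrete valuation of $L$. If $z\notin W_i$, then our $\Delta_n$-torsor is already trivial at
$z$. If $z\in W_i$, then $z$ gives a point of $E_i(\mathcal H(z))=\EE_i(R)$, where $R$ is the
valuation ring of $\mathcal H(z)$. By Proposition \ref{lift}c), the induced $E_0$-torsor is trivial
at $z$. In either case $\eta_{i,n}$ vanishes over the completion, by the remarks at the start of
Section 2.
\\ \\
Step 4: $\Phi$ is injective. Suppose that $\sum k_i\eta_{i,n}=0$. By (\ref{div}) and the Kummer
sequence, $\sum k_i\xi_{i,n}$ dies in $H^1(L\overline\Q_p,E_0[n])$. Over $L\overline\Q_p$ the
coefficients are constant, so it dies in $H^1(L\overline\Q_p,\Delta_n)$. Hence the corresponding
torsor is trivial on $Y_{K'}$ for some finite extension $K'/\Q_p$, which we may take to split
$\Delta_n$.
\\ \indent
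Let $z_i$ be the point of $(E_i)^{\an}_{K'}$ which reduces to the generic point of the special
fibre. It is not in the residue disc of the origin, so it lies in $(W_i)_{K'}$. The torsors
$\xi_{i',n}$ with $i'\neq i$ are trivial at $z_i$. On the other hand, the special fibre of $T_n$ is
geometrically irreducible, so $\xi_{i,n}$ gives a \emph{surjective} homomorphism from the absolute
Galois group of $\mathcal H(z_i)$ to $\Delta_n$. It follows that $k_i\Delta_n=0$, that is,
$n\mid k_i$.
\\ \\
Step 5: Descent. Identify $E$ with $E_0$ over $L$. The generator of $\Gal(L/\Q_p(t))$ acts on
$H^1(L,E)$ by $-\iota^*$, so it fixes the image of $\Phi$. Hence the homomorphism
\[ \Psi=\cores_{L/\Q_p(t)}\circ\,\Phi:(\Q/\Z)^r\ra\Sha(\Q_p(t),E) \]
satisfies $\res_{L/\Q_p(t)}\circ\,\Psi=2\Phi$, and its kernel is killed by $2$. If $F/\Q_p(t)$ is
finite, then restriction maps $\Sha(\Q_p(t),E)$ to $\Sha(F,E)$, with kernel killed by
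$[F:\Q_p(t)]$. So $\Sha(F,E)$ contains a quotient of $(\Q/\Z)^r$ by a finite subgroup. Any such
quotient is isomorphic to $(\Q/\Z)^r$.
\end{proof}

\section{Closing remarks}
\noindent
When $r=1$ no gluing is needed in the proof of Theorem \ref{T3}. We may take for $Y$ any lift of
$\overline E$ without complex multiplication, and use the torsors $T_n$ themselves. Such a $Y$ is
not geometrically isogenous to $E_0$, so (\ref{div}) holds, and Steps 2--5 apply with
$W_1=Y^{\an}$.
\\ \indent
For $p\equiv1\pmod 4$ the curve $y^2=x^3+x$ is the canonical lift of its reduction. The curve
$y^2=t^3+t+p$ has the same reduction, and it has no complex multiplication because its
$j$-invariant $6912/(4+27p^2)$ is not an integer. This gives an explicit form of Corollary \ref{C4}.

\begin{thm}
Let $p\equiv1\pmod 4$. Over every finite extension of $\Q_p(t)$, the elliptic curve
\[ (t^3+t+p)\,y^2=x^3+x \]
has locally soluble torsors of every index.
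\end{thm}

\noindent
Several of the ideas used above have precedents. Transporting the Kummer class of a point on one
elliptic curve to another is the method of visibility \cite{CM}. It can be done for all $n$ at once
because the isogeny theorem fails over $p$-adic fields, as Lubin and Tate observed \cite{LuT}. The
closest earlier result to Theorem \ref{T3} that we know is due to Geisser and Morin \cite{GM}. They
show that a jump in the Picard number on the special fibre produces divisible subgroups in the
Brauer group of a regular proper scheme over a $p$-adic ring. That loops in a reduction graph give
locally trivial torsors under finite groups is in \cite{Sa} and \cite{HHK}. The additional point in
Theorem \ref{T1} is that a quadratic twist can create such loops exactly where the torsion of a
given abelian variety is constant, while leaving no points of infinite order.
\\ \\
Both constructions need the ground field to be complete, and we see no way to carry them out over
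$\Q$. The natural substitute for the first would be a hyperelliptic curve over $\Q$ whose Jacobian
contains the $n$-torsion of an elliptic curve $E/\Q$ but has no factor isogenous to $E$. We do not
know how to construct such a curve for large prime $n$. Whether there are genus one curves over
$\Q$ of every index with points everywhere locally remains an open question.

\end{document}
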